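\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=27truemm]{geometry}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Multiplicity one for the pair $(\GL_n(D),\GL_n(E))$ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$. Let $D$ be a quaternion algebra over $F$ containing a quadratic field extension $E$, and let $\mu$ be a character of $E^\times$. We prove that $\dim\Hom_{\GL_n(E)}(\pi,\mu\circ\det)\leq1$ for every irreducible admissible representation $\pi$ of $\GL_n(D)$ over an arbitrary algebraically closed field. The characteristic of the coefficients may be non-banal, or $2$, or $p$. The characteristic of $F$ is arbitrary, and $E/F$ may be inseparable. For the other inner forms of $\GL_{2n}$ we obtain the bound outside an explicit finite set of coefficient characteristics.
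\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field of any characteristic, whose residue field has order $q$ and characteristic $p$. Let $E$ be a quadratic field extension of $F$. Write $e\mapsto\bar e$ for its conjugation, which is the identity if $E/F$ is inseparable. Let $A$ be a central simple $F$-algebra of dimension $4n^2$ containing $E$, and let $B$ be the centralizer of $E$. Put
\[G=A^\times,\qquad H=B^\times,\]
with reduced norms $\N_A:G\to F^\times$ and $\N_B:H\to E^\times$. We have $A\cong Mat_{m,m}(\DD)$ for a division algebra $\DD$ of index $d$, where $md=2n$. The case $d\leq2$ is the pair $(\GL_n(D),\GL_n(E))$ attached to a quaternion algebra $D$, split or not.

Let $R$ be an algebraically closed field. Representations and characters are smooth, with coefficients in $R$. Fix a character $\mu$ of $E^\times$. We also write $\mu$ for the character $\mu\circ\N_B$ of $H$, and we set
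\[\omega=\mu\circ\N_A,\qquad \pi^\dagger=\pi^\vee\otimes\omega.\]
A representation $\pi$ of $G$ is called distinguished if $\Hom_H(\pi,\mu)\neq0$.

Suppose first that $R=\mathbb{C}$ and that $\pi$ is irreducible. For $F$ of characteristic zero and $d\leq2$, the bound $\dim\Hom_H(\pi,\mu)\leq1$ is due to Waldspurger \cite{Wal} when $n=1$, to Guo \cite{Guo} when $\mu$ is trivial, and to Lu \cite{Lu} in general. (Lu also treats $F=\mathbb{R}$, which we do not consider.) Broussous and Matringe \cite{BM} proved it for all $d$ when $\mu$ is trivial and $F$ has characteristic different from $2$. The question for general $A$ and $\mu$ comes from \cite[Remark 11.4]{PTB}. For the analogue with $E=F\oplus F$, see Chen--Sun \cite{CS} and Li--Lu--Xiao \cite{LLX}. With modular coefficients, multiplicity one for the Galois pair appears in \cite[Theorem 4.1]{Sec}. In characteristic $p$, Wang and Yang \cite{WY} have proved vanishing results for tori in $\GL_2(F)$.

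Our main theorem removes the hypotheses on both $F$ and $R$ from the theorem of Lu.

\begin{thm}\label{main}
Let $D$ be a quaternion algebra over $F$ containing $E$, and let $R$ be any algebraically closed field. For every irreducible admissible $R$-representation $\pi$ of $\GL_n(D)$ and every character $\mu:E^\times\to R^\times$,
\[\dim_R\Hom_{\GL_n(E)}(\pi,\mu\circ\det)\leq1.\]
If $\operatorname{char}R\neq p$ and this space is nonzero, then $\pi\cong\pi^\dagger$.
\end{thm}

The proof rests on two results which hold for every $A$. The first one is a Gelfand--Kazhdan property over rings. Choose $j\in G$ with $jej^{-1}=\bar e$ for $e\in E$, and put $\sigma(g)=jg^{-1}j^{-1}$.

\begin{thm}\label{dist}
Let $R_0$ be a commutative ring in which $p$ is invertible, and let $\mu:E^\times\to R_0^\times$ be a smooth character. Let $f$ be an $R_0$-valued generalized function on $G$ such that $f(hg)=f(gh)=\mu(h)f(g)$ for all $h\in H$. Then
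\[f(g)=\omega(g)f(\sigma(g)).\]
\end{thm}

In characteristic $p$ there is no Haar measure, and the method of Gelfand and Kazhdan is not available. We use the following vanishing theorem instead.

\begin{thm}\label{modp}
Suppose that $\operatorname{char}R=p$ and $m\geq2$. Then every distinguished irreducible admissible representation of $G$ is one-dimensional.
\end{thm}

\begin{rem}
The argument of \cite{Lu} compares two homogeneity characters of $F^\times$, which may coincide modulo a prime $\ell$. It also splits a generalized function into even and odd parts, which is impossible when $\ell=2$. Moreover, its anti-involution comes from an anti-automorphism of $A$, so it exists only when $d\leq2$. The factor $\omega$ in Theorem \ref{dist} allows us to use inversion instead.
\end{rem}

Let us describe the proofs. Double cosets of $H$ correspond to modules over the algebra generated by two copies of $E$, an algebra also used by Howard and Li \cite{HL}. We show that $\sigma$ preserves every double coset, compatibly with the characters. Adapting Howe's argument for conjugacy classes in $\GL_n$ \cite{Howe}, we show that all orbital integrals converge. They then separate the coinvariants of test functions over $\mathbb{Z}[1/p]$, and Theorem \ref{dist} follows without dividing by $2$. For Theorem \ref{modp}, the main point is that the compact induction of $\mu$ has no nonzero admissible subrepresentation.

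For the other inner forms we prove the following.

\begin{thm}\label{inner}
Let $A$ be arbitrary, and suppose that $\prod_{i=1}^m(q^{di}-1)\neq0$ in $R$. Then $\dim\Hom_H(\pi,\mu)\leq1$ for every irreducible admissible representation $\pi$ of $G$ and every $\mu$. If $\operatorname{char}R\neq p$ and $\pi$ is distinguished, then $\pi\cong\pi^\dagger$.
\end{thm}

This covers characteristic $0$, characteristic $p$ and the banal primes. For $d\geq3$ and the finitely many remaining primes, we prove the bound only when $\Hom_H(\pi^\vee,\mu^{-1})\neq0$, and we leave the general case open. That case behaves differently: Proposition \ref{example} shows that the duality statement of Theorem \ref{main} is false for $d=3$.

Section 2 contains notation and a criterion for invariance. Theorems \ref{dist} and \ref{modp} are proved in \S3 and \S4, and Theorem \ref{main} is deduced in \S5. The last section deals with Theorem \ref{inner} and the counterexample.

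\section{Preliminaries and notation}
Let $\varpi$ be a uniformizer of $F$. Write $A=\End_\DD(V)$, where $V$ is a right $\DD$-space of dimension $m$. Subspaces of $V$ are $\DD$-subspaces. Let $x_0$ generate $E$, with $x_0^2-tx_0+c=0$, and put
\[X=\{x\in A: x^2-tx+c=0\},\qquad \bar x=t-x\quad(x\in X).\]
The algebra $E\otimes_F\DD^{op}$ is simple, so its modules are semisimple and determined by their dimension. In particular $g\mapsto gx_0g^{-1}$ identifies $G/H$ with the closed subset $X$ of $A$. For $h\in H$ we have
\begin{equation}\label{norms}
\N_B(jhj^{-1})=\overline{\N_B(h)},\qquad \N_A(h)=\N_B(h)\overline{\N_B(h)}.
\end{equation}

Let $Q=LU$ be a parabolic subgroup of $G$, with $E^\times\subset L$. Its modulus character $\delta_Q$ is the factor by which conjugation scales the Haar measure of $U$. Then
\begin{equation}\label{modulus}
\delta_{Q\cap H}=\delta_Q^{1/2}\quad\text{on }L\cap H.
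\end{equation}
Indeed, both sides are positive, so it suffices to compare them on the centre of $L$. There one uses the equality $\dim_F\Hom_{E\otimes\DD^{op}}(W,W')=\frac12\dim_F\Hom_\DD(W,W')$ for $E$-stable spaces $W,W'$.

An $l$-space is a second countable, locally compact, totally disconnected Hausdorff space. An $R_0$-valued distribution on an $l$-space $Y$ is a linear form on $C_c^\infty(Y,R_0)$. When $p$ is invertible in $R_0$, we identify distributions and generalized functions on $G$ by a Haar measure giving volume $1$ to an open pro-$p$ subgroup. The next lemma is an integral variant of the criterion of Gelfand--Kazhdan and Bernstein--Zelevinsky \cite{GK}, \cite[\S6]{BZ}.

\begin{lem}\label{criterion}
Let $\Gamma$ be a second countable group with an open pro-$p$ subgroup, acting continuously on an $l$-space $Y$. Let $\tau$ be a homeomorphism of $Y$ which normalizes the image of $\Gamma$ and whose square lies in that image. Assume the following.
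\begin{enumerate}[(i)]
\item There is a continuous $\Gamma$-invariant map from $Y$ to an $l$-space, each fibre of which has a finite filtration by closed $\Gamma$-stable subsets such that the orbits are open in the successive differences.
\item For each orbit $O$ there is a nonzero positive $\Gamma$-invariant Radon measure $I_O$ on $Y$ concentrated on $O$.
\item Each orbit is stable under $\tau$.
\end{enumerate}
Then every $\Gamma$-invariant distribution on $Y$ with values in a $\mathbb{Z}[1/p]$-algebra is $\tau$-invariant.
\end{lem}

\begin{proof}
We use test functions with values in $\mathbb{Z}[1/p]$. Write $\phi\sim0$ if $\phi$ is a sum of functions $\gamma\psi-\psi$ with $\gamma\in\Gamma$. We claim that $\phi\sim0$ whenever $I_O(\phi)=0$ for all $O$.

Suppose that $Y$ is one orbit. The test functions are spanned by the characteristic functions $1_{Ky}$, with $K$ an open pro-$p$ subgroup. If $K'$ is open and normal in $K$, then $1_{Ky}\sim p^a1_{K'y}$ for some $a$. Hence the coinvariants are generated by a single $1_{Ky}$. Its integral is nonzero, which proves the claim in this case.

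Next suppose that $Y$ is one fibre. On the smallest member of the filtration we have $\phi\sim0$. Lift this relation to $Y$ and subtract it from $\phi$. The result is supported in the open complement, and by (ii) its orbital integrals still vanish. So the claim follows by induction on the filtration.

In general, lift to $Y$ the relation obtained on a given fibre. By compactness of supports, it holds over a compact open neighbourhood of the corresponding point of the base. Cover the image of the support of $\phi$ by finitely many disjoint compact open sets over which such a relation holds. Adding the relations cut off by these sets proves the claim.

By (iii) and the uniqueness of invariant measures on an orbit, $\tau$ multiplies $I_O$ by a positive number, whose square is $1$. Thus $\phi\circ\tau-\phi\sim0$ for every $\phi$.
\end{proof}

\section{An invariance result for generalized functions}
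This section proves Theorem \ref{dist}.

\subsection{Orbits and orbital integrals}
We treat two algebras at the same time:
\[\Lambda=F[s]\qquad\text{or}\qquad \Lambda=F\langle x,y\rangle/(x^2-tx+c,\ y^2-ty+c).\]
Let $Y$ be the set of $F$-algebra homomorphisms $\xi:\Lambda\to A$. Thus $Y=A$ or $Y=X\times X$. The $G$-orbits in $Y$ are the isomorphism classes of $\Lambda\otimes\DD^{op}$-module structures on $V$ extending its $\DD$-structure.

In the second case put $z=x-y$, $z'=x-\bar y$ and $\Delta=t^2-4c$. Direct multiplication gives
\begin{equation}\label{relations}
xz=z\bar y,\quad yz=z\bar x,\quad xz'=z'y,\quad yz'=z'x,\quad z^2+z'^2=\Delta.
\end{equation}
Hence $s:=z^2=t(x+y)-2c-xy-yx$ is central, and $1,x,y,xy$ span $\Lambda$ over $F[s]$.

For a monic irreducible polynomial $\wp\in F[s]$ put $\zeta_\wp=\wp(s)$, with two exceptions in the second case: $\zeta_s=z$, and $\zeta_{s-\Delta}=z'$ if $\Delta\neq0$. Then $\zeta_\wp\Lambda=\Lambda\zeta_\wp$, and we claim that $\Lambda/\zeta_\wp\Lambda$ is simple or zero. This is clear in the first case, and for the two exceptions the quotient is $E$. Otherwise, extend scalars from $F[s]/\wp$ to its algebraic closure. The resulting algebra has dimension at most $4$. It has no one-dimensional representation, since there $y$ would be $x$ or $\bar x$, and $s$ would be $0$ or $\Delta$. So it is zero or the algebra of $2\times2$ matrices.

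For $\xi\in Y$ and $1\leq i\leq\dim_FV$, set $k_{\wp,i}(\xi)=\dim_F\ker\xi(\zeta_\wp)^i$.

\begin{lem}\label{orbits}
The numbers $k_{\wp,i}(\xi)$ determine the orbit of $\xi$. The map sending $\xi$ to the characteristic polynomial of $\xi(s)$ on the $F$-space $V$ satisfies condition \textup{(i)} of Lemma \ref{criterion}.
\end{lem}

\begin{proof}
Decompose $V$ into primary parts under $F[s]$. The element $\zeta=\zeta_\wp$ is nilpotent on the $\wp$-part and invertible on the others. The $\wp$-part is a module over $C=(\Lambda/\zeta^r\Lambda)\otimes\DD^{op}$ for large $r$. The radical of $C$ is $J=\zeta C=C\zeta$, the ring $C/J$ is simple, and each $J^i/J^{i+1}$ is cyclic on either side. Hence, on either side, the unique indecomposable projective module is uniserial. By Nakayama's theorem \cite[Theorem VI.2.1]{ARS}, every finitely generated $C$-module is a direct sum of quotients of that module. It is therefore determined by the dimensions of the kernels of the $\zeta^i$.

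On a fibre only finitely many $k_{\wp,i}$ are nonzero, and they are upper semicontinuous. Filter the fibre by the value of their sum. On each successive difference they are all locally constant.
\end{proof}

\begin{prop}\label{convergence}
Every $G$-orbit in $Y$ carries a nonzero positive invariant measure which is finite on the compact subsets of $Y$.
\end{prop}

\begin{proof}
Fix $\xi$, and consider the submodules $V_i=\bigoplus_\wp\ker\xi(\zeta_\wp)^i$. Let $Q=LU$ be the stabilizer of this flag, with a chosen Levi subgroup. Let $\xi_L\in Y$ be the associated graded structure, which is semisimple. Its stabilizer $S$ in $L$ is the unit group of a semisimple algebra, so $S$ is unimodular. On each graded piece, the $k_{\wp,i}$ are as large as the characteristic polynomial permits. By Lemma \ref{orbits}, the orbit $L\xi_L$ is closed.

Let $\Phi$ be the closed set of all $\xi'\in Y$ which preserve the flag and induce $\xi_L$. For $\xi'\in\Phi$, the $\wp$-primary part of $V_i$ under $\xi'$ has dimension $k_{\wp,i}(\xi)$ and is killed by $\xi'(\zeta_\wp)^i$. Thus $k_{\wp,i}(\xi')\geq k_{\wp,i}(\xi)$, and semicontinuity gives equality near $\xi$. So $G\xi$ contains a neighbourhood of $\xi$ in $\Phi$.

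There is a $U$-invariant Radon measure of full support on $\Phi$ which $S$ scales by $\delta_Q$. In the first case $\Phi=\xi_L(s)+\operatorname{Lie}U$, and we take the Haar measure. In the second case write $\xi_L=(x_L,y_L)$. Every flag of $E\otimes\DD^{op}$-modules splits, so
\[\Phi=(U\cdot x_L)\times(U\cdot y_L).\]
Each factor has a $U$-invariant measure, which $S$ scales by $\delta_Q^{1/2}$ because of \eqref{modulus}.

For $\phi\in C_c^\infty(Y,\mathbb{R})$ put
\[J_\phi(g)=\int_{L/S}\delta_Q(l)\int_\Phi\phi(gl\cdot\xi')\,d\xi'\,dl.\]
The outer integrand is well defined on $L/S$, and it has compact support because $L\xi_L$ is closed. We have $J_\phi(gq')=\delta_Q(q')^{-1}J_\phi(g)$ for $q'\in Q$. Let $K$ be a maximal compact subgroup, so that $G=KQ$. Then $\phi\mapsto\int_KJ_\phi(k)\,dk$ is a positive $G$-invariant Radon measure on $Y$. It gives positive mass to $G\xi$, and we restrict it to that orbit.
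\end{proof}

\subsection{Proof of Theorem \ref{dist}}
The double coset $HgH$ corresponds to the $G$-orbit of $(x_0,gx_0g^{-1})$ in $X\times X$.

\begin{lem}\label{stable}
For each $g\in G$ there are $h_1,h_2\in H$ such that
\[\sigma(g)=h_1gh_2\qquad\text{and}\qquad \N_B(h_1h_2)=\N_A(g)^{-1}.\]
\end{lem}

\begin{proof}
The assertion is independent of the choice of $j$. By \eqref{norms} it depends only on $HgH$. Put $x=x_0$, $y=gxg^{-1}$ and $z=x-y$. The Fitting decomposition of $V$ for $z^2$ is stable under $x$ and $y$, and these are conjugate on each of the two summands. So we may take $g$ and $j$ block diagonal. This leaves two cases.

(i) Suppose that $z$ is invertible. Put
\[b=zg=xg-gx,\qquad b'=g^{-1}z=g^{-1}x-xg^{-1}.\]
By \eqref{relations}, $xb=b\bar x$ and $xb'=b'\bar x$. Thus $h_1=jb'$ and $h_2=(jb)^{-1}$ lie in $H$, and $h_1gh_2=\sigma(g)$.

If $E/F$ is inseparable, then $\N_B(h_1h_2)^2=\N_A(h_1h_2)=\N_A(g)^{-2}$, and squaring is injective on $E$. If $E/F$ is separable, extend scalars to an algebraic closure and write $x=\diag(\alpha\mathbf 1_n,\bar\alpha\mathbf 1_n)$. Then $j$ is block antidiagonal, and $\N_B$ is the determinant of the upper left block. Therefore
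\[\N_B(h_1h_2)=\frac{\det b'_{21}}{\det b_{21}}=\frac{(-1)^n\det (g^{-1})_{21}}{\det g_{21}}.\]
This equals $(\det g)^{-1}$, as one sees by taking determinants in
\[g\begin{pmatrix}(g^{-1})_{11}&\mathbf 1_n\\(g^{-1})_{21}&0\end{pmatrix}=\begin{pmatrix}\mathbf 1_n&g_{11}\\0&g_{21}\end{pmatrix}.\]

(ii) Suppose that $z$ is nilpotent. The pairs $(x,y)$ and $(\bar y,\bar x)$ have the same $z$. By Lemma \ref{orbits}, some $\gamma\in G$ conjugates the first to the second. Then $\gamma$ commutes with $z$, so it normalizes the unipotent radical $U$ of the stabilizer of the flag $(\ker z^i)_i$. The elements $x$ and $y$ preserve this flag and agree on its graded pieces. Hence they are $U$-conjugate, and we may assume that $g\in U$.

Both $g^{-1}\gamma$ and $\gamma g$ conjugate $x$ to $\bar x$. Take $j=g^{-1}\gamma$. Then $\sigma(g)=hg$, where
\[h=j(\gamma g)^{-1}=g^{-1}\cdot\gamma g^{-1}\gamma^{-1}\in H\cap U.\]
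Since $g$ and $h$ are unipotent, $\N_B(h)=1=\N_A(g)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $\Xi=\mu(E^\times)$, a countable discrete group. Let $H\times H$ and $\tau$ act on $G\times\Xi$ by
\[(h_1,h_2)(g,e)=(h_1gh_2^{-1},\mu(h_1h_2^{-1})e),\qquad \tau(g,e)=(\sigma(g),\omega(g)^{-1}e).\]
By \eqref{norms}, $\tau\circ(h_1,h_2)=(jh_2j^{-1},jh_1j^{-1})\circ\tau$, and $\tau^2$ is the action of $(j^2,j^2)$.

Every orbit in $HgH\times\Xi$ is open in that set, since $\mu$ is smooth. So condition (i) of Lemma \ref{criterion} follows from Lemma \ref{orbits}. The groups $G$ and $H$ are unimodular, so $G$-invariant Radon measures on $X\times X$ correspond to bi-$H$-invariant Radon measures on $G$. Take the measure on $HgH$ given by Proposition \ref{convergence}, multiply it by the counting measure of $\Xi$, and restrict to an orbit. This gives (ii). Lemma \ref{stable} gives (iii).

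The generalized function $e^{-1}f(g)$ is invariant under $H\times H$. By Lemma \ref{criterion} it is invariant under $\tau$, which is the required identity.
\end{proof}

\section{A vanishing result in characteristic $p$}
Let $\mathcal S$ be the space of locally constant functions $f:G\to R$ which satisfy $f(gh)=\mu(h)^{-1}f(g)$ for $h\in H$ and have compact support in $G/H=X$. The group $G$ acts on $\mathcal S$ by left translation. The first lemma holds for every $R$. For complex representations and symmetric pairs it is part of a theorem of Kato and Takano \cite{KT}.

\begin{lem}\label{compact}
Let $\pi$ be a distinguished irreducible representation whose coinvariants $\pi_U$ vanish for the unipotent radical $U$ of every proper parabolic subgroup. Then $\pi$ embeds in $\mathcal S$.
\end{lem}

\begin{proof}
Let $0\neq\lambda\in\Hom_H(\pi,\mu)$ and put $f_v(g)=\lambda(\pi(g^{-1})v)$. We must show that $f_v$ has compact support in $X$. Otherwise there are $g_i$ with $f_v(g_i)\neq0$ such that $x_i=g_ix_0g_i^{-1}$ tends to infinity. After passing to a subsequence, there are $c_i\in F^\times$ with $c_i\to0$ and $c_ix_i\to e\neq0$. Then $e^2=0$. Let $U$ be the unipotent radical of the stabilizer of $eV$.

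Let $1+u\in U$. We can write $u=ew$ with $w\in A$ and $we=0$. The element $u_i=c_i(x_iw-w\bar x_i)$ commutes with $x_i$ and tends to $u$. So $h_i=g_i^{-1}(1+u_i)g_i$ lies in $H$ for large $i$. Its eigenvalues tend to $1$, hence $\N_B(h_i)\to1$. For any fixed vector $v'$ and all large $i$ we obtain
\[f_{\pi(1+u)v'}(g_i)=f_{\pi(1+u_i)v'}(g_i)=\mu(h_i)f_{v'}(g_i)=f_{v'}(g_i).\]
Since $\pi_U=0$, the vector $v$ is a finite sum of vectors $\pi(1+u)v'-v'$. Thus $f_v(g_i)=0$ for large $i$, a contradiction.
\end{proof}

For the rest of this section, $\operatorname{char}R=p$. Recall that every nonzero smooth representation of a pro-$p$ group then has a nonzero fixed vector.

\begin{lem}\label{induced}
A representation induced from a proper parabolic subgroup $P$ is not distinguished.
\end{lem}

\begin{proof}
Let $\varphi$ be a vector in the induced representation. It is fixed by an open pro-$p$ subgroup $K$ of $G$ with $K\cap H\subset\ker\mu$. The group $K\cap H$ spans $B$. The $B\otimes\DD^{op}$-module $V$ is simple, since it is semisimple with endomorphism ring $E$. Hence $K\cap H$ has no fixed point in $P\backslash G$. By compactness it has none in the finite set $P\backslash G/K'$, for some open normal subgroup $K'$ of $K$.

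Write $\varphi$ as the sum of its restrictions to the double cosets $PgK'$. The group $K\cap H$ permutes these terms in orbits of length divisible by $p$. So every $(H,\mu)$-equivariant form kills $\varphi$.
\end{proof}

\begin{prop}\label{nosub}
If $m\geq2$, then $\mathcal S$ has no nonzero admissible subrepresentation.
\end{prop}

\begin{proof}
Let $\pi\subset\mathcal S$ be nonzero and admissible. Choose a basis of $V$. If $E$ embeds in $\DD$, choose it so that $x_0$ is an element of $\DD$ times the identity matrix. We use blocks of sizes $1$ and $m-1$, and put
\[a=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \bar u(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}.\]
Let $P=LU$ be the group of block upper triangular matrices, and let $Z$ be the set of block upper triangular elements of $X$.

\emph{Step 1: the support of every nonzero $f\in\pi$ meets $Z$.}
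Let $K$ be an open pro-$p$ subgroup. The space $\pi^K$ is finite-dimensional, so its elements are supported in one compact $K$-stable set $\Omega\subset X$. The $K$-span of any nonzero element of $\pi$ contains a nonzero $K$-fixed vector. So the support of that element meets $\Omega$. Applying this to $a^kf$, we find $y_k\in\operatorname{supp}f$ with $a^ky_ka^{-k}\in\Omega$. The lower left block of $y_k$ then tends to zero, and a limit point of the $y_k$ lies in $Z\cap\operatorname{supp}f$.

In particular $Z\neq\emptyset$, so $E$ embeds in $\DD$. Thus $a\in H$. Moreover $Z=P\cdot x_0$, because flags of $E\otimes\DD^{op}$-modules split. We conclude that
\begin{equation}\label{injective}
f\mapsto f|_P\quad\text{is injective on }\pi.
\end{equation}

\emph{Step 2: functions of a given type.}
Let $W\subset\DD^{m-1}$ be the $F$-space of rows $b$ with $u(b)\in H$. For $l\in L$ define $W_l$ by $u(W_l)=lu(W)l^{-1}$. Let $\LL$ be an $\mathcal O_F$-lattice in $\DD^{m-1}$. Say that $f\in\pi$ has type $\LL$ if
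\[f(u(b)l)=f(l)\,1_{\LL+W_l}(b)\qquad(b\in\DD^{m-1},\ l\in L).\]
Such an $f$ is fixed by $u(\LL)$, by \eqref{injective}.

Take any nonzero element of $\pi$. For large $\LL$, the part of its support in $Z$ lies in $u(\LL)L\cdot x_0$. A nonzero $u(\LL)$-fixed vector in its $u(\LL)$-span then has type $\LL$. After translating by an element of $L$, changing $\LL$ and rescaling, we obtain $f$ of type $\LL$ with $f(1)=1$.

Let $\LL'$ be an $\mathcal O_F$-complement of $\LL\cap W$ in $\LL$. For $f$ of type $\LL$ and $k\geq1$ put
\begin{equation}\label{Psi}
(\Psi_kf)(g)=\sum_{b\in\LL'/\varpi^k\LL'}f(a^{-k}u(b)ga^k).
\end{equation}
This is an element of $\pi$, because $a\in H$. Let $\overline W$, $\overline W_l$ and $\overline{\LL'}$ be the images of $\LL\cap W$, $\LL\cap W_l$ and $\LL'$ in $\LL/\varpi\LL$. The map
\[\LL'/\varpi^k\LL'\longrightarrow(\LL+W_l)/(\varpi^k\LL+W_l)\]
is a homomorphism between $p$-groups of equal order. It is bijective if $\overline W_l$ is complementary to $\overline{\LL'}$. Otherwise its fibres have cardinality divisible by $p$. Hence $\Psi_kf$ has type $\LL$, and
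\begin{equation}\label{cut}
(\Psi_kf)(l)=\begin{cases}f(l)&\text{if $\overline W_l$ is complementary to $\overline{\LL'}$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: enlarging the type.}
Put $\LL_r=\LL+\varpi^{-r}(\LL\cap W)$. Apply to $f$, one after another, the operators $\Psi_1$ for finitely many $\LL'$ whose reductions exhaust the complements of $\overline W$. We obtain $f_1$ of type $\LL$ with $f_1(1)=1$, such that $f_1(l)\neq0$ implies $\overline W_l=\overline W$. For these $l$ we have $\LL_1+W_l=\LL+W_l$. So $f_1$ also has type $\LL_1$.

Repeat this construction with $\LL_1,\LL_2,\dots$ in place of $\LL$. Each step only shrinks the support in $L$. For every $r\geq1$ we thus obtain $f_r$ having both types $\LL$ and $\LL_r$, with $f_r(1)=1$, and with $\overline W_l=\overline W$ whenever $f_r(l)\neq0$. Now fix one complement $\LL'$ in $\LL$. By \eqref{cut} and \eqref{injective},
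\begin{equation}\label{fixed}
\Psi_kf_r=f_r\qquad\text{for all }k,r\geq1.
\end{equation}

\emph{Step 4: the contradiction.}
Choose a column $v$ with $\epsilon:=vx_0-x_0v\neq0$. Take it so small that $1+bv\neq0$ and $bvb\in\varpi\LL$ for all $b\in\LL$. For such $b$,
\[u(b)\bar u(v)=\bar u\bigl(v(1+bv)^{-1}\bigr)\,u(b+bvb)\,l_b,\qquad l_b=\diag\bigl(1+bv,(1+vb)^{-1}\bigr).\]
Conjugation by $a^{-k}$ contracts the first factor, uniformly in $b$. So for fixed $r$ and large $k$, equation \eqref{fixed} gives
\[f_r(\bar u(v))=\sum_{b\in\LL'/\varpi^k\LL'}f_r(l_b)\,1_{\varpi^k\LL+W_{l_b}}(b+bvb).\]
Suppose that $f_r(l_b)\neq0$, so that $\LL=\LL'\oplus(\LL\cap W_{l_b})$. If $b\in\varpi^i\LL'\setminus\varpi^{i+1}\LL'$ with $i<k$, then $bvb\in\varpi^{i+1}\LL$, and hence $b+bvb\notin\varpi^k\LL+W_{l_b}$. Only $b=0$ contributes, and $f_r(\bar u(v))=1$.

On the other hand, the upper right block of $u(\beta)\bar u(v)\cdot x_0\in X$ is
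\[\beta x_0-x_0\beta-\beta\epsilon\beta.\]
Choose a standard basis row $w_0$ with $w_0\epsilon\neq0$, and let $w\in W$ be a large $F$-multiple of $w_0$. The quadratic term dominates, so this block is bounded away from zero for $\beta\in w+\LL'$. Conjugation by $a^{-k}$ multiplies it by $\varpi^{-k}$. Since $f_r$ has compact support in $X$, all terms of $(\Psi_kf_r)(u(w)\bar u(v))$ in \eqref{Psi} vanish for large $k$. Hence $f_r(u(w)\bar u(v))=0$ for every $r$. But for large $r$ we have $w\in\LL_r$, so this value equals $f_r(\bar u(v))=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
We use the classification of Abe--Henniart--Herzig--Vign\'eras \cite{AHHV}, as recalled in \cite[\S1.1 and Theorem 3.1]{AHV}. There are parabolic subgroups $P\subset Q$ and a supercuspidal representation $\rho$ of the Levi quotient of $P$, with the following property: the inflation of $\rho$ extends to a representation $e_Q(\rho)$ of $Q$, and $\pi$ is a quotient of $\Ind_Q^Ge_Q(\rho)$.

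If $\pi$ is distinguished, Lemma \ref{induced} gives $Q=G$. If also $P=G$, then $\pi$ is supercuspidal and all its proper Jacquet modules vanish \cite[Theorem 1.1(i)]{AHV}. This contradicts Lemma \ref{compact} and Proposition \ref{nosub}. Thus $\pi$ is trivial on the unipotent radical of a proper parabolic subgroup. The normal closure of that radical is the commutator subgroup of $G$, so $\pi$ is a character.
\end{proof}

\section{Proof of Theorem \ref{main}}
The next proposition is the usual Gelfand--Kazhdan argument; compare \cite[Lemma 4.2]{Pra}. It and the following lemma hold for every $A$.

\begin{prop}\label{GKprop}
Suppose that $\operatorname{char}R\neq p$. Let $\pi$ be irreducible, admissible and distinguished, with $\Hom_H(\pi^\vee,\mu^{-1})\neq0$. Then $\dim\Hom_H(\pi,\mu)=1$ and $\pi\cong\pi^\dagger$.
\end{prop}

\begin{proof}
Take nonzero forms $\lambda\in\Hom_H(\pi,\mu)$ and $\lambda'\in\Hom_H(\pi^\vee,\mu^{-1})$. They define surjections $\phi\mapsto\lambda\circ\pi(\phi)$ and $\phi\mapsto\pi(\phi)\lambda'$ from $C_c^\infty(G,R)$ onto $\pi^\vee$ and $\pi^{\vee\vee}=\pi$. Theorem \ref{dist} applies to $T(\phi)=\lambda(\pi(\phi)\lambda')$. It says that $T(\phi^\sigma)=T(\phi)$, where $\phi^\sigma(g)=\omega(g)^{-1}\phi(\sigma^{-1}(g))$. Hence $T(\phi*\psi)=T(\psi^\sigma*\phi^\sigma)$. Letting $\psi$ vary, we find that
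\[\lambda\circ\pi(\phi)=0\iff\pi(\phi^\sigma)\lambda'=0.\]
The kernel of the first surjection is therefore independent of $\lambda$. By Schur's lemma, $\lambda$ is unique up to a scalar. Moreover $\lambda\circ\pi(\phi)\mapsto\pi(\phi^\sigma)\lambda'$ is a bijection $\pi^\vee\to\pi$ which carries $\pi^\vee(g)$ to $\omega(g)^{-1}\pi(jgj^{-1})$. Thus $\pi^\dagger\cong\pi$.
\end{proof}

\begin{lem}\label{charp}
If $\operatorname{char}R=p$, then $\dim\Hom_H(\pi,\mu)\leq1$ for every irreducible admissible $\pi$.
\end{lem}

\begin{proof}
By Theorem \ref{modp} we may assume that $G=\DD^\times$. The normal pro-$p$ subgroup of principal units acts trivially on $\pi$, and the quotient by it is $\mathbb{F}_{q^d}^\times\rtimes\mathbb{Z}$. By Clifford theory $\pi=\Ind_{G'}^G\chi$, where $G'$ is normal of finite index and the characters $\chi^g$, $g\in G/G'$, are distinct. By Mackey's formula, $\dim\Hom_H(\pi,\mu)$ is the number of $g\in G/G'H$ with $\chi^g=\mu$ on $G'\cap H$.

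This number does not change if we replace $\chi$ and $\mu$ by their Teichm\"uller lifts to an algebraically closed field of characteristic zero. Nor does it change if we then invert both characters. The lifted representation is irreducible, so Proposition \ref{GKprop} shows that the number is at most one.
\end{proof}

Now let $A=Mat_{n,n}(D)$. Write $g^*$ for the conjugate transpose of $g$ with respect to the canonical involution of $D$. For complex coefficients the following lemma goes back to \cite{GK} and \cite{Rag}. We include a proof which also covers characteristic $2$.

\begin{lem}\label{dual}
Suppose that $\operatorname{char}R\neq p$. If $\pi$ is irreducible and admissible, then $\pi^\vee$ is isomorphic to $g\mapsto\pi((g^*)^{-1})$.
\end{lem}

\begin{proof}
The map $*$ is an $F$-linear anti-automorphism of $A$, so it preserves ranks. By Lemma \ref{orbits} for $\Lambda=F[s]$, the elements $g$ and $g^*$ are conjugate. Proposition \ref{convergence} and Lemma \ref{criterion} now show that the trace character of $\pi$ is $*$-invariant. So the two representations have the same trace character. Over an algebraically closed field, traces of non-isomorphic finite-dimensional simple modules are linearly independent. Applying this to the Hecke algebra of a small open pro-$p$ subgroup gives the lemma.
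\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{charp} settles the case $\operatorname{char}R=p$. Otherwise, consider the automorphism $\iota(g)=j(g^*)^{-1}j^{-1}$. It preserves $H$ and satisfies $\mu\circ\iota=\mu^{-1}$. By Lemma \ref{dual}, $\pi\circ\iota\cong\pi^\vee$. Hence $\Hom_H(\pi,\mu)\cong\Hom_H(\pi^\vee,\mu^{-1})$, and Proposition \ref{GKprop} gives both assertions.
\end{proof}

\section{The inner form case}
In this section $\operatorname{char}R\neq p$. Put $G_k=\GL_k(\DD)$, and call $k$ the degree of a representation of $G_k$. The operation $\dagger$ makes sense in every degree. When we call a representation of $G_k$ distinguished, it is understood that $\DD^k$ admits an action of $E$; we allow $k=0$. Parabolic induction $\times$ and Jacquet modules are normalized by a fixed square root of $q$.

\begin{lem}\label{mackey}
Let $\pi_1,\pi_2$ have finite length, and suppose that $\pi_1\times\pi_2$ is distinguished. Then there are irreducible subquotients $\pi_{11}\otimes\pi_{12}$ and $\pi_{21}\otimes\pi_{22}$ of Jacquet modules of $\pi_1$ and $\pi_2$, such that $\pi_{11}$ and $\pi_{22}$ are distinguished and $\pi_{21}\cong\pi_{12}^\dagger$.
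\end{lem}

\begin{proof}
Let $W\subset V$ have dimension $\deg\pi_1$. The spaces $W^-=W\cap x_0W$ and $W^+=W+x_0W$ are $E$-stable, and $W^+/W^-=E\otimes_F(W/W^-)$. Hence the $H$-orbit of $W$ is determined by $\dim W^-$. Filter $\pi_1\times\pi_2$ by these finitely many orbits. For some $W$, with stabilizers $P$ in $G$ and $S$ in $H$, Frobenius reciprocity gives
\[\Hom_S\bigl(\delta_P^{1/2}(\pi_1\otimes\pi_2),\delta_S\,\mu\bigr)\neq0.\]
Let $Q=LU$ be the stabilizer of $W^-\subset W^+$. Then
\[S=\bigl(H^-\times\GL_\DD(W/W^-)\times H^+\bigr)\ltimes(U\cap H),\]
where $H^-$ and $H^+$ are the centralizers of $E$ on $W^-$ and $V/W^+$.

The $E$-module $W^+/W^-$ is induced from $W/W^-$ and coinduced from $W^+/W$. So $U\cap H$ maps onto the unipotent radical of the stabilizer of $(W^-,W^+/W)$ in $\GL_\DD(W)\times\GL_\DD(V/W)$. The linear form therefore factors through the corresponding Jacquet modules.

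The middle factor of $S$ acts in the same way on $W/W^-$ and $W^+/W$. Thus the modulus character of the stabilizer of $W^-\subset W\subset W^+$ agrees with $\delta_Q$ on $S$. By \eqref{modulus} its square root is $\delta_S$, and the normalizing characters cancel. Finally, $\mu$ restricts to $\omega$ on the middle factor. Passing to irreducible subquotients gives the lemma.
\end{proof}

Assume now that $\prod_{i=1}^m(q^{di}-1)\neq0$ in $R$. Then the compact subgroups of $G_k$, $k\leq m$, have pro-order invertible in $R$. Besides the geometric lemma and the second adjunction for admissible representations \cite[\S1.1]{MS1}, we use three known facts in degrees at most $m$.
\begin{enumerate}[(a)]
\item An irreducible cuspidal representation of $G_k$ is compactly induced from an open subgroup which is compact modulo the centre \cite{MS2}. Its restriction to $G_k^0=\{g:|\mathrm{Nrd}\,g|=1\}$ is therefore projective, and by duality injective.
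\item Representations of finite length of Levi subgroups split as direct sums according to cuspidal support. All constituents of a product of cuspidal representations have the same cuspidal support. These follow from (a) as for complex coefficients; see \cite[II.3]{Vig}.
\item To a cuspidal $\rho$ of degree $k$ is attached an unramified character $\nu_\rho$, such that $\rho\nu_\rho^i\cong\rho$ implies $q^{kdi}=1$ in $R$ \cite[\S4]{MS2}. A product $\rho_1\times\dots\times\rho_r$ of cuspidal representations is irreducible unless $\rho_{i'}\cong\rho_i\nu_{\rho_i}$ for some $i\neq i'$ \cite[Introduction and \S7]{MS1}.
\end{enumerate}

As in \cite{BM}, we deduce self-duality from the cuspidal case and an orbit analysis. In place of the Langlands classification we use an extremal decomposition of cuspidal words. This device is familiar from quiver Hecke algebras; see \cite{TW}.

\begin{proof}[Proof of Theorem \ref{inner}]
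Characteristic $p$ is covered by Lemma \ref{charp}. In the other cases it suffices to prove that a distinguished irreducible $\pi$ satisfies $\pi\cong\pi^\dagger$. Indeed, \eqref{norms} and conjugation by $j$ then give $\Hom_H(\pi^\vee,\mu^{-1})\neq0$, and Proposition \ref{GKprop} applies. We argue by induction on the degree.

Suppose that $\pi$ is cuspidal. Lemma \ref{compact} embeds it in $\mathcal S$. By (a), the restriction map $\Hom_{G^0}(\mathcal S,\pi)\to\End_{G^0}(\pi)$ is onto. A generator of the finite cyclic group $G/F^\times G^0$ has the eigenvalue $1$ on the target, hence also on the source. Therefore
\[\Hom_H(\pi^\vee,\mu^{-1})\cong\Hom_G(\mathcal S,\pi)\neq0,\]
and Proposition \ref{GKprop} gives $\pi\cong\pi^\dagger$.

Suppose that $\pi$ is not cuspidal. By Lemma \ref{mackey} and induction, its cuspidal support is stable under $\dagger$. Assume first that each member of the support is fixed by $\dagger$. If $\rho$ and $\rho\nu_\rho$ were two members, of degree $k$, then $\rho\nu_\rho^2\cong\rho$. This would give $q^{2kd}=1$ with $2k\leq m$, which is excluded. By (c), $\pi$ is the product of the members of its support, so $\pi\cong\pi^\dagger$.

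Assume now that some member is not fixed by $\dagger$. A \emph{word} of a representation is a sequence of cuspidal representations whose tensor product occurs in one of its Jacquet modules. The words of a product are the shuffles of words of the factors. Choose a real function $\vartheta$ on classes of cuspidal representations, with $\vartheta(\rho^\dagger)=-\vartheta(\rho)$. Extend it additively to words and, through cuspidal support, to irreducible representations. Then $\vartheta(\pi)=0$. Take the first letter not fixed by $\dagger$ in some word of $\pi$, and arrange that it has negative value. Then the least value of a prefix of a word of $\pi$ is $-\eta$, with $\eta>0$.

Among the words of $\pi$ written as $w_-w_0w_+$ with values $(-\eta,0,\eta)$, choose one for which $w_0$ has maximal degree; $w_0$ may be empty. Let $\mathbf r$ be the summand with these three values of the Jacquet functor with these three degrees. Take an irreducible quotient $\pi_-\otimes\pi_0\otimes\pi_+$ of $\mathbf r(\pi)$. By the extremal choices:
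\begin{itemize}
\item nonempty suffixes of words of $\pi_-$ have negative value;
\item prefixes of words of $\pi_0$ have nonnegative value;
\item nonempty prefixes of words of $\pi_+$ have positive value.
\end{itemize}
Consequently, in a shuffle of such words, a prefix of value $-\eta$ contains the whole word of $\pi_-$. Likewise a suffix of value $\eta$ contains the whole word of $\pi_+$. The geometric lemma gives
\[\mathbf r(\pi_-\times\pi_0\times\pi_+)=\pi_-\otimes\pi_0\otimes\pi_+.\]
By Frobenius reciprocity, $\pi$ is the unique irreducible subrepresentation of $\pi_-\times\pi_0\times\pi_+$. In particular $\mathbf r(\pi)$ is irreducible. By the second adjunction, $\pi$ is also a quotient of $\pi_+\times\pi_0\times\pi_-$. This product is therefore distinguished.

Apply Lemma \ref{mackey} to $\pi_+\times(\pi_0\times\pi_-)$. By induction $\vartheta(\pi_{11})=0$, so $\pi_{11}$ has degree zero. Thus $\pi_+^\dagger\otimes\pi_{22}$ occurs in a Jacquet module of $\pi_0\times\pi_-$, with $\pi_{22}$ distinguished. Since $\vartheta(\pi_+^\dagger)=-\eta$, we get $\deg\pi_+\geq\deg\pi_-$. The same argument for $(\pi_+\times\pi_0)\times\pi_-$ gives the opposite inequality. The geometric lemma now forces $\pi_+^\dagger\cong\pi_-$ and $\pi_{22}\cong\pi_0$. By induction $\pi_0\cong\pi_0^\dagger$. Dualizing the quotient map, we obtain
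\[\pi^\dagger\hookrightarrow\pi_+^\dagger\times\pi_0^\dagger\times\pi_-^\dagger\cong\pi_-\times\pi_0\times\pi_+.\]
Hence $\pi^\dagger\cong\pi$.
\end{proof}

We end by showing that the duality statement in Theorem \ref{inner} needs a hypothesis on $R$.

\begin{prop}\label{example}
Let $d=3$ and $m=2$, and let $E/F$ be unramified. Suppose that $\ell=\operatorname{char}R>3$ divides $q^2-q+1$; for instance $q=3$ and $\ell=7$. Then, for some unramified $\mu$ of order $3$, there is a distinguished irreducible $\pi$ with $\pi\not\cong\pi^\dagger$. In particular $\Hom_H(\pi^\vee,\mu^{-1})=0$.
\end{prop}

\begin{proof}
The order of $q$ modulo $\ell$ is $6$. The algebra $B=E\otimes_F\DD$ is a division algebra, and we may take $V=B$. Then $\mathbb{P}^1(\DD)=B^\times/\DD^\times=\mathcal O_B^\times/\mathcal O_\DD^\times$. Put $I=C^\infty(\mathbb{P}^1(\DD),R)$. Since $q^3=-1$ in $R$, the modulus character of the stabilizer of a line extends to an unramified quadratic character of $G$. So $G$ preserves the nonzero $\mathcal O_B^\times$-invariant $R$-valued measure on $\mathbb{P}^1(\DD)$ up to sign. The functions of integral zero thus form a subrepresentation $I^0$.

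Choose a surjective homomorphism
\[\kappa:\mathcal O_B^\times\longrightarrow\mathbb{F}_{q^6}^\times/\mathbb{F}_{q^3}^\times\longrightarrow\mathbb{Z}/\ell\subset R,\]
and regard it as a function on $\mathbb{P}^1(\DD)$. The linear form $\varphi\mapsto\int\varphi\kappa$ on $I^0$ is nonzero and $\mathcal O_B^\times$-invariant. A uniformizer of $\DD$ preserves the measure and acts on $\mathbb{F}_{q^6}$ by an automorphism of order $3$. It therefore multiplies this form by $q^{\pm2}$. So $I^0$ is distinguished for an unramified $\mu$ of order $3$, and the same holds for one of its irreducible subquotients $\pi$.

The supercuspidal support of $\pi$ consists of two characters of $\DD^\times$ of order $4$. That of $\pi^\dagger$ consists of two characters of order $12$. Supercuspidal support is unique \cite{MS1}, so $\pi\not\cong\pi^\dagger$. The last assertion follows from Proposition \ref{GKprop}.
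\end{proof}

\end{document}
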